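\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\ca}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tpi}{2\pi i}
\newcommand{\hh}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\res}{res}
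\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[The localization isomorphism]
{The localization isomorphism in group-valued equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the group-valued equivariant cohomology ring of a compact
$G$-manifold from fixed point data, for any compact Lie group $G$. This
strengthens the localization formula of Alekseev, Meinrenken and Woodward,
which computes the integral of a class. Localization is an isomorphism under
a Diophantine condition, which is automatic for simple groups and is
necessary for oriented manifolds. We also show that restriction to the
maximal torus is always a ring isomorphism. Its multiplicativity had been
left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the group-valued equivariant cohomology
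$\wh{\ca H}_G(M)$ of a compact $G$-manifold, with its ring structure, in terms
of fixed point sets. The result is related to the formula of
Alekseev-Meinrenken-Woodward \cite{AMW} as Borel's localization theorem is
related to the integration formula of Berline-Vergne \cite{BV} and Atiyah-Bott
\cite{AB}.

The ring $\wh{\ca H}_G(M)$ was introduced by Alekseev-Meinrenken \cite{AM1}. It
is the cohomology of a complex $\wh{\ca C}_G(M)$ of differential forms with
coefficients in the distributions on $G$, and it depends on an invariant inner
product on $\g$. Suppose that $G$ is the product of a simply connected group and
a torus, with maximal torus $T$. For each dominant weight $\lambda$, a chain map
$$\J_\lambda(\beta)=e^{\frac12\iota(r_M)}\la\beta,\Delta_\lambda\ra$$
from $\wh{\ca C}_G(M)$ to $(\Om(M)^T,\,d-\tpi\iota_{\lambda+\rho})$ is
constructed in \cite{AMW}. Here $r$ is the classical $r$-matrix and
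$\Delta_\lambda$ is the highest weight matrix element of the representation
$V_\lambda$. The main theorem of that paper states that, for a cocycle $\beta$ on
a compact oriented manifold,
\begin{equation}\label{eq:AMW}
\Big\la\int_M\beta,\chi_\lambda\Big\ra=\dim V_\lambda\sum_F\int_F
\frac{\iota_F^*\J_\lambda(\beta)}{\Eul(\nu_F,\tpi(\lambda+\rho))}.
\end{equation}
The sum is over the components of the zero set $M^{\lambda+\rho}$ of the vector
field $(\lambda+\rho)_M$.

Formula \eqref{eq:AMW} does not say whether the forms
$\iota_F^*\J_\lambda(\beta)$ determine the class of $\beta$, which forms occur,
or how they behave under products. Our main result, Theorem \ref{th:main},
settles these three points. It asserts that these forms define an
\emph{isomorphism of algebras}
\begin{equation}\label{eq:main}
\wh{\ca H}_G(M)\ \cong\ \Big\{(a_\lambda)\in\prod_\lambda H(M^{\lambda+\rho})\ \Big|\
a_\lambda\text{ has polynomial growth}\Big\},
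\end{equation}
provided that there are constants $C,N$ with
\begin{equation}\tag{D}\label{eq:D}
\dist(\lambda+\rho,\tf_x)^{-1}\le C(1+|\lambda+\rho|)^N
\quad\text{whenever }\lambda+\rho\notin\tf_x .
\end{equation}
Here $\tf_x\subset\tf$ is the isotropy algebra of $x\in M$. The product on
$H(M^{\lambda+\rho})$ is a Clifford deformation of the cup product. We prove the
theorem for all compact Lie groups, including disconnected ones.

Condition \eqref{eq:D} holds for every $M$ if $\g$ is simple, or if the inner
product is algebraic on the weight lattice. It cannot be weakened: for oriented
$M$ it is \emph{equivalent} to the bijectivity of localization. For instance,
it fails for $\SU(2)\times\SU(2)$ acting on $S^3$ exactly when the ratio of the
inner products on the two factors is a Liouville number. Without \eqref{eq:D},
localization is still an isomorphism on each Fourier component, and its kernel
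is the closure of zero. A finite rank complex computes $\wh{\ca H}_G(M)$ in all
cases.

The main step, Theorem \ref{th:abel}, needs neither \eqref{eq:D} nor compactness
of $M$. It says that the restriction map
$\ca R_G^T:\wh{\ca H}_G(M)\to\wh{\ca H}_T^-(M)$ of \cite{AMW} is an isomorphism
of algebras, and it gives an explicit inverse. Whether $\ca R_G^T$ is a ring map
is asked in \cite[Section 4.6]{AMW}, where the required homotopy is found only
near $T\times T\subset G\times G$. As applications we extend \eqref{eq:AMW} to
arbitrary products of cocycles, determine the range of integration and the null
space of the intersection pairing, and prove the Duistermaat-Heckman formula for
all cocycles with distributional coefficients.

For coefficients in $U(\g)$ much more was known. That theory is isomorphic to
ordinary equivariant cohomology \cite{AM1}. Alekseev-Meinrenken
\cite[Section 7]{AM2} developed its restriction map as a Harish-Chandra
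projection, and Kumar \cite{Ku} proved an induction theorem for it. These
arguments use the isomorphism between the commutative and non-commutative Weil
algebras, which is lost for distributions. The answers differ too:
$\wh{\ca H}_G(M)$ need not be super-commutative (Example \ref{ex:su3}). In another
direction, Zerouali \cite{Ze} extended the Duistermaat-Heckman formula of
\cite{AMW} to twisted conjugation. We know of no earlier computation of
$\wh{\ca H}_G(M)$ for general $M$.

Several ideas are borrowed. The role of the extreme weight $\lambda+\rho$ in the
tensor product with the spin module comes from Kostant \cite{Ko}, and that of its
coadjoint orbit from Freed-Hopkins-Teleman \cite{FHT}. Our inverse map is
modelled on induction in the sense of Kumar-Vergne \cite{KV}. The obstruction
from Liouville numbers is of the kind found by Greenfield-Wallach \cite{GW} for
vector fields on tori.

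Section \ref{sec:deRham} fixes notation and proves a quantitative form of abelian
localization. In Section \ref{sec:abel} we express the restriction map as
compression by an idempotent, and in Section \ref{sec:prop} we show that it is
multiplicative and invertible up to homotopy. Section \ref{sec:loc} contains the
main theorem and Section \ref{sec:appl} the applications. Numbered references to
\cite{AMW} follow its arXiv version.

\section{Equivariant de Rham theory}\label{sec:deRham}

Let $G$ be a compact Lie group with identity component $G_0$. We fix a
$G$-invariant inner product on $\g$, identify $\g^*$ with $\g$, and choose an
orthonormal basis $e_a$ with structure constants $f_{abc}$. Let $T\subset G_0$ be
a maximal torus, $\Lambda^*\subset\tf$ its weight lattice, and $\rho$ the half-sum
of a system of positive roots. A weight $\mu$ corresponds to the character
$\exp\zeta\mapsto e^{\tpi\mu\cdot\zeta}$. Forms and Clifford algebras are complex,
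and brackets and tensor products are $\mathbb Z_2$-graded. Manifolds have no
boundary.

\subsection{The Weil model}
We recall the definitions from \cite{AM1}. The algebra
$\wh{\ca W}_G=\ca E'(G)\otimes\Cl(\g)$ contains elements $u_\zeta\in U(\g)$ and
$x_\zeta\in\Cl(\g)$ for $\zeta\in\g$, with
$[x_\zeta,x_{\zeta'}]=\zeta\cdot\zeta'$. Summing over repeated indices, put
$$\ca D=u_ax_a-\tfrac16f_{abc}x_ax_bx_c,\qquad
m_a=[\ca D,x_a]=u_a-\hh f_{abc}x_bx_c .$$
The conjugation action and the derivations
$$d=\ad\ca D,\qquad \iota_\zeta=\ad x_\zeta,\qquad L_\zeta=\ad m_\zeta$$
make $\wh{\ca W}_G$ a $G$-differential algebra. For a closed subgroup
$K\subset G$, an element is \emph{$K$-basic} if it is $K$-invariant and is killed
by the contractions from the Lie algebra of $K$. For a $G$-manifold $M$,
$$\wh{\ca C}_G(M)=(\wh{\ca W}_G\otimes\Om(M))_{G\text{-basic}},\qquad
\wh{\ca H}_G(M)=H(\wh{\ca C}_G(M)).$$
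The tensor product is completed, as is needed for the Liouville forms of
\cite{AMW}. That is, $\ca E'(G)\otimes\Om(M)$ is the space of continuous linear
maps $C^\infty(G)\to\Om(M)$. We give it the topology of pointwise convergence.
Horizontal projection identifies $\wh{\ca C}_G(M)$ with the Cartan model
$(\ca E'(G)\otimes\Om(M))^G$ and its product $\odot$.

\subsection{Fourier components}
Let $V$ run over the irreducible unitary representations of $G$, up to
isomorphism. For each $V$ choose a highest weight $\lambda$ of $V|_{G_0}$, and set
$$\xi=\lambda+\rho,\qquad E=\text{the $\lambda$-weight space of }V,\qquad
K=\{g\in G\mid \Ad_g\xi=\xi\}.$$
The dependence of $\xi,E,K$ on $V$ is usually suppressed. Since $\xi$ is regular
and dominant, $K$ has identity component $T$ and permutes the positive roots. It
therefore fixes $\rho$ and $\lambda$, and acts on $E$. Only finitely many groups
$K$ occur. \emph{For connected $G$ one has $K=T$ and $\dim E=1$.}

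The irreducible summands of $V|_{G_0}$ are conjugate under $G$. Hence all weights
$\mu$ of $V$ satisfy $|\mu|\le|\lambda|$, and $-u_au_a$ acts on $V$ as
$4\pi^2(|\xi|^2-|\rho|^2)$. The quotient $A=\End(V)\otimes\Cl(\g)$ of
$\wh{\ca W}_G$ is a $G$-differential algebra, and we put
$$\ca C_V(M)=(A\otimes\Om(M))_{G\text{-basic}}.$$

A family of matrix-valued forms $(\beta_V)$ is called \emph{tempered} if each
$C^l$-norm on each compact set is bounded by $C(1+|\xi|)^N$, with $C,N$ depending
on the norm but not on $V$. A family of linear maps $f_V$ is tempered if each such
norm of $f_V(\beta)$ is bounded by $C(1+|\xi|)^N$ times such a norm of $\beta$,
again independently of $V$. We use operator norms on matrices. Both $\dim V$ and
the norms of the $u_a$ on $V$ grow polynomially in $|\xi|$.

By the Peter-Weyl and Sobolev theorems, taking Fourier coefficients identifies
$\wh{\ca C}_G(M)$ with the tempered families in $\prod_V\ca C_V(M)$. The product
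and the differential act componentwise, and the finite truncations of a family
converge to it.

\subsection{The abelian complexes}
For a $K$-manifold $N$ let
$$\B_V(N)=(\End(E)\otimes\Om(N))^K,\qquad d_\xi=d-\tpi\iota_\xi .$$
The forms occurring here are $T$-invariant, so $d_\xi^2=0$. Let $e_k$ be an
orthonormal basis of $\tf$. The differential $d_\xi$ is a derivation both of the
wedge product and of the product
\begin{equation}\label{eq:odot}
\beta\odot\beta'=\on{diag}^*\exp\Big(-\hh\sum_k\iota_k^1\iota_k^2\Big)(\beta\times\beta'),
\end{equation}
each combined with the matrix product. Give $\End(E)\otimes\Cl(\tf)$ the
differential $\tpi\iota_\xi$. The passage from the Weil model to the Cartan model
for a torus \cite[Section 4]{AM1} gives an isomorphism of differential algebras
\begin{equation}\label{eq:cartan}
\big(\End(E)\otimes\Cl(\tf)\otimes\Om(N)\big)_{K\text{-basic}}\ \cong\ (\B_V(N),d_\xi,\odot).
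\end{equation}
It takes the scalar part in $\Cl(\tf)\cong\wedge\tf_\C$. The formulas for this map
and its inverse do not involve $V$, so both are tempered. We treat
\eqref{eq:cartan} as an identification. For a $G$-manifold $M$, we write
$\wh\B(M)$ for the algebra of tempered families in $\prod_V\B_V(M)$.

\subsection{Abelian localization with bounds}
A compact $G$-manifold $N$ has only finitely many isotropy algebras
$\tf_x\subset\tf$. Hence there are finitely many zero sets
$N^\xi=\{x\mid\xi\in\tf_x\}$. Put
$$\delta_N(\xi)=\min\big(\{1\}\cup\{\dist(\xi,\tf_x)\mid x\notin N^\xi\}\big).$$
We say that $N$ \emph{satisfies \eqref{eq:D}} if $\delta_N(\xi)^{-1}$ is bounded
by a polynomial in $|\xi|$ as $V$ varies. Apart from its last sentence, the
following lemma is classical \cite{Wi,BV,AB}.

\begin{lemma}\label{lem:ab}
Let $N,M$ be $G$-manifolds, with $N$ compact, and let
$\res:\B_V(N\times M)\to\B_V(N^\xi\times M)$ be the pull-back. There are a chain
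map $j$ and an odd operator $s$ with
$$\res\circ j=1,\qquad 1-j\circ\res=[d_\xi,s].$$
One has $j(\beta)=\tau\wedge\pi^*\beta$, where $\pi:U\to N^\xi$ is a tubular
neighborhood and $\tau$ is an even form with compact support in $U$, independent
of $M$. If $N$ satisfies \eqref{eq:D}, then $j$ and $s$ are tempered.
\end{lemma}

\begin{proof}
Fix an invariant metric on $N$. For each of the finitely many sets $Z=N^\xi$
choose a tubular neighborhood $\pi:U\to Z$ and a function $\chi$, compactly
supported in $U$ and equal to $1$ near $Z$. Take them invariant under the
stabilizer of $Z$ in $N_G(T)$, which contains $K$. Let $q$ be the de Rham homotopy
operator for the radial retraction $U\times M\to Z\times M$. The retraction is
equivariant, so $q$ anticommutes with $\iota_\xi$, and $[d_\xi,q]=1-\pi^*\res$.

Let $\psi$ be the $1$-form dual to $\xi_N$. On $N\setminus Z$ the form
$d_\xi\psi=d\psi-\tpi|\xi_N|^2$ is invertible, and
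$$\phi=\frac{\psi}{d_\xi\psi}=-\sum_{l\ge0}\frac{\psi\,(d\psi)^l}{(\tpi|\xi_N|^2)^{l+1}}$$
satisfies $d_\xi\phi=1$. The form
$$\tau=1-d_\xi((1-\chi)\phi)=\chi+d\chi\wedge\phi$$
is $d_\xi$-closed, is supported in $U$, and equals $1$ near $Z$. Define
$$j(\beta)=\tau\wedge\pi^*\beta,\qquad
s(\beta)=(1-\chi)\phi\wedge\beta+\tau\wedge q(\beta).$$
Then $\res\circ j=1$, and
$[d_\xi,s]\beta=(1-\tau)\beta+\tau(\beta-\pi^*\res\beta)=\beta-j(\res\beta)$.

It remains to bound $\phi$ on the support of $1-\chi$. If $x$ lies in this support,
the slice theorem gives an equivariant retraction from a neighborhood of
$T\cdot x$ onto $T/T_x$. It maps $\xi_N$ to the invariant vector field defined by
$\xi$ modulo $\tf_x$. Thus $|\xi_N|\ge c_x\dist(\xi,\tf_x)$ near $x$, where the
neighborhood and $c_x>0$ do not depend on $\xi$. By compactness,
$|\xi_N|\ge c\,\delta_N(\xi)$ on the support of $1-\chi$, for all $\xi$ with
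$N^\xi=Z$. Since $\psi$ is linear in $\xi$, each $C^l$-norm of $\phi$ on this set
is bounded by a polynomial in $|\xi|$ and $\delta_N(\xi)^{-1}$.
\end{proof}

\begin{remark}\label{rem:walls}
Suppose that every $\tf_x$ containing a regular element equals $\tf$. Then every
proper $\tf_x$ lies in a root hyperplane. Since $\alpha\cdot\xi\ge\hh|\alpha|^2$
for all positive roots $\alpha$, condition \eqref{eq:D} holds, whatever the inner
product. This applies to $N=G/K$, where $\tf_{gK}=\tf\cap\Ad_g\tf$. In this case
$N^\xi$ is the finite set $N_G(T)/K$.
\end{remark}

\section{Abelianization}\label{sec:abel}

We now describe the restriction map in a way that makes sense for every compact
group. There are three steps.
\begin{enumerate}
\item We single out a closed, $K$-basic idempotent $P\in A$.
\item We define restriction as the compression $a\mapsto PaP$.
\item We contract the complex $PA(1-P)$, using that $T$ acts on it without fixed
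vectors.
\end{enumerate}

\subsection{The idempotent $P$}
Choose root vectors with $e_{-\alpha}=\overline{e_\alpha}$ and
$e_\alpha\cdot e_{-\alpha}=1$. For $\alpha>0$ the elements
$p_\alpha=x_\alpha x_{-\alpha}$ are commuting idempotents, and for $\zeta\in\tf$,
$$m_\zeta=u_\zeta+\tpi\sum_{\alpha>0}(\alpha\cdot\zeta)(p_\alpha-\hh).$$
These elements of $A$ have a joint spectral decomposition
$$m_\zeta=\tpi\sum_\nu(\nu\cdot\zeta)P_\nu .$$
Here $\nu$ runs over the elements $\mu+\rho-\sum_{\alpha\in J}\alpha$, with $\mu$
a weight of $V$ and $J$ a set of positive roots. The $P_\nu$ are mutually
orthogonal self-adjoint idempotents with sum $1$. They are polynomials in the
$m_\zeta$, so they are even, closed and $T$-basic. Moreover
$n\cdot P_\nu=P_{n\nu}$ for $n\in N_G(T)$. In particular
$$P:=P_\xi$$
is closed and $K$-basic.

\begin{lemma}\label{lem:P}
One has $P=\Pi_E\otimes p$, where $\Pi_E$ is the orthogonal projection onto $E$ and
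$p=\prod_{\alpha>0}p_\alpha$. As a $K$-differential algebra,
$PAP\cong\End(E)\otimes\Cl(\tf)$, with differential $\tpi\iota_\xi$.
\end{lemma}

\begin{proof}
If $\xi=\mu+\rho-\sum_{\alpha\in J}\alpha$, then
$\mu=\lambda+\sum_{\alpha\in J}\alpha$. Since $\lambda$ is dominant and
$|\mu|\le|\lambda|$, the set $J$ is empty and $\mu=\lambda$. This gives the formula
for $P$. Since $p\Cl(\tf^\perp)p=\C p$, the map $c\mapsto cp$ identifies
$\End(E)\otimes\Cl(\tf)$ with $PAP$, compatibly with the $K$-action and the
contractions.

The differential on $PAP$ is the bracket with $\ca DP=P\ca D$. For $\zeta\in\tf$,
$$[\ca DP,x_\zeta]=m_\zeta P=\tpi(\xi\cdot\zeta)P=[\tpi x_\xi P,x_\zeta].$$
Thus the odd element $\ca DP-\tpi x_\xi P$ is killed by all contractions. Such an
element lies in $\End(E)\otimes1$, which is even. So $\ca DP=\tpi x_\xi P$.
\end{proof}

\subsection{The restriction map}
By Lemma \ref{lem:P} and \eqref{eq:cartan}, we obtain tempered chain maps
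$$\J_V:\ca C_V(M)\to\B_V(M),\qquad\beta\mapsto P\beta P,$$
and hence a chain map $\J:\wh{\ca C}_G(M)\to\wh\B(M)$ with $\J(1)=1$. For
$\beta\in\wh{\ca C}_G(M)$ we write $\J_V(\beta)$ for $\J_V(\beta_V)$.

Let $G$ be the product of a simply connected group and a torus. Then $\wh\B(M)$ is
the complex $\wh{\ca C}_T^-(M)$ of \cite{AMW}, and $\J$ is the map $\ca R_G^T$
defined there. Indeed, compressing a distribution to the highest weight line
amounts to pairing it with $\Delta_\lambda$. On the Clifford algebra generated by
$x_{\pm\alpha}$, compression by $p_\alpha$ sends the elements
$1,\ x_{\pm\alpha},\ 2p_\alpha-1$ to $1,\ 0,\ 1$ times $p_\alpha$. The map used in
\cite{AMW} is $1+\hh\iota_\alpha\iota_{-\alpha}$ followed by the scalar part, and
it takes the same values. So by \cite[Proposition 3.8]{AMW}, the map
$\J_{V_\lambda}$ is given in the Cartan model by the formula for $\J_\lambda$ in
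the introduction.

\subsection{The homotopy operator}
Define $h:A\to PA(1-P)$ by
$$h(a)=\sum_{\nu\ne\xi}\frac{\iota_{\xi-\nu}(PaP_\nu)}{\tpi\,|\xi-\nu|^2}.$$

\begin{lemma}\label{lem:h}
The odd operator $h$ is tempered and $K$-equivariant, and it anticommutes with
$\iota_\zeta$ for $\zeta\in\tf$. It satisfies
\begin{equation}\label{eq:h}
[d,h]\,a=Pa-PaP .
\end{equation}
\end{lemma}

\begin{proof}
On $PAP_\nu$ the operator $[d,\iota_\zeta]=\ad m_\zeta$, $\zeta\in\tf$, is the
scalar $\tpi(\xi-\nu)\cdot\zeta$. Taking $\zeta=\xi-\nu$ and summing gives
\eqref{eq:h}. The group $K$ fixes $\xi$ and permutes the summands, and contractions
anticommute with each other. Finally, each $\xi-\nu$ is a non-zero element of the
lattice $\Lambda^*$, so its length is bounded below. The number of summands is at
most a constant times $\dim V$.
\end{proof}

We extend $h$ to $A\otimes\Om(M)$ as $h\otimes1$. Then \eqref{eq:h} holds for the
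total differential, and $h$ preserves $K$-basic elements.

\section{Properties of the restriction map}\label{sec:prop}

This section is devoted to the following result.

\begin{theorem}[Abelianization]\label{th:abel}
Let $G$ be a compact Lie group and $M$ any $G$-manifold. The maps $\J_V$ are
homotopy equivalences and are multiplicative up to homotopy, with tempered inverses
and homotopies. Consequently $\J$ induces an isomorphism of algebras
$$\wh{\ca H}_G(M)\cong H(\wh\B(M)).$$
\end{theorem}

\subsection{Ring structure}
For $a,b\in A\otimes\Om(M)$ put
$$\Psi(a,b)=h(a)\,b\,P\ \in\ PAP\otimes\Om(M).$$
If $a$ and $b$ are $K$-basic, so is $\Psi(a,b)$. By the Leibniz rule and
\eqref{eq:h},
\begin{equation}\label{eq:ring}
d\Psi(a,b)+\Psi(da,b)+(-1)^{|a|}\Psi(a,db)=PabP-(PaP)(PbP).
\end{equation}
Since $\Psi$ takes pairs of tempered families to tempered families, this proves the
multiplicative part of Theorem \ref{th:abel}.

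\begin{remark}
In the setting of \cite{AMW}, the same formula defines a $T$-equivariant homotopy
$\wh{\ca W}_G\otimes\wh{\ca W}_G\to\wh{\ca W}_T^-$ which anticommutes with the
$T$-contractions. Up to sign, its integral kernel is the form $\ca N$ on
$G\times G$ whose existence is left open in \cite[Section 4.6]{AMW}.
\end{remark}

\subsection{Induction}
Write $X=A\otimes\Om(M)$, and let $\ca O=G/K$ be the coadjoint orbit of $\xi$, with
base point $o$. It is even-dimensional and has an invariant orientation. Let $e_l$
be a basis of $\tf^\perp$, and let $y^l\in T_o^*\ca O$ be dual to the vectors
$(e_l)_{\ca O}(o)$. The next lemma is the standard description of basic forms on an
induced space (cf.\ \cite{KV,Ku}).

\begin{lemma}\label{lem:ext}
Pull-back to $\{o\}\times M$ is an isomorphism of complexes
$$\ca C_V(\ca O\times M)\to X_{K\text{-basic}}.$$
Its inverse $\gamma\mapsto\wt\gamma$ is tempered, and is given at $gK$ by
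$g\cdot\exp(-y^l\iota_l)\gamma$. Here $\iota_l$ is the contraction on $X$.
\end{lemma}

\begin{proof}
Pull-back is a chain map. A $G$-invariant element of $A\otimes\Om(\ca O\times M)$ is
determined by its value $z$ at $o$, which is an arbitrary element of
$(\wedge T_o^*\ca O\otimes X)^K$. It is horizontal if and only if
$(\partial/\partial y^l+\iota_l)z=0$ for all $l$ and $\iota_\zeta z=0$ for
$\zeta\in\tf$. The first set of equations says that $z=\exp(-y^l\iota_l)\gamma$,
where $\gamma\in X^K$ is the component of degree $0$ in $y$. The second then says
that $\gamma$ is $K$-basic. For temperedness, note that each derivative in $g$
contributes a Lie derivative on $M$ or an operator of norm $O(1+|\xi|)$ on $A$.
\end{proof}

Put $\iota_\perp=\prod_{\alpha>0}\iota_\alpha\iota_{-\alpha}$, acting on $X$. Using
the Haar measure of total mass $1$, define
\begin{equation}\label{eq:I}
I(\gamma)=\frac{\dim V}{\dim E}\int_G g\cdot(\iota_\perp\gamma)\,dg,
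\qquad\gamma\in X_{K\text{-basic}}.
\end{equation}

\begin{lemma}\label{lem:I}
The map $I$ is a tempered chain map $X_{K\text{-basic}}\to\ca C_V(M)$, and
$I(Pa)=a$ for all $a\in\ca C_V(M)$.
\end{lemma}

\begin{proof}
The top component of $\exp(-y^l\iota_l)$ is a non-zero multiple of $\iota_\perp$.
Hence
\begin{equation}\label{eq:I2}
I(\gamma)=c_V\int_{\ca O}\wt\gamma ,
\end{equation}
where $c_V$ is $\dim V/\dim E$ times a constant depending only on $K$. Integration
over $\ca O$ is $G$-equivariant and commutes with $d$ and the contractions. This
proves the first claim.

Since $a$ is invariant and horizontal, $I(Pa)=I(P)a$. We have
$\iota_\alpha\iota_{-\alpha}p_\alpha=1$, so $\iota_\perp P=\Pi_E\otimes1$. By
Schur's lemma the average of $\Pi_E$ over $G$ is $\dim E/\dim V$. Thus $I(P)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:abel}}
We show that the restriction of $I$ to $\B_V(M)\subset X_{K\text{-basic}}$ is a
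homotopy inverse of $\J_V$. For $a\in\ca C_V(M)$, Lemmas \ref{lem:I} and
\ref{lem:h} give
$$a-I(\J_Va)=I(Pa-PaP)=d\,Ih(a)+Ih(da).$$
So $Ih$ is a tempered homotopy between the identity and $I\J_V$.

Now let $\gamma\in\B_V(M)$, and put
$z(\gamma)=\J_V(\wt\gamma)\in\B_V(\ca O\times M)$. The map $z$ is a tempered chain
map. Since $\J_V$ acts only on the coefficients, \eqref{eq:I2} shows that
$$\J_VI(\gamma)=c_V\int_{\ca O}z(\gamma).$$
We apply Lemma \ref{lem:ab} with $N=\ca O$. By Remark \ref{rem:walls}, and since
only finitely many groups $K$ occur, $j$ and $s$ are tempered. The zeros of
$\xi_{\ca O}$ are the points $nK$ with $n\in N_G(T)$. The pull-back of $\wt\gamma$
to $\{nK\}\times M$ is
$$n\cdot\gamma\in P_{n\xi}AP_{n\xi}\otimes\Om(M),$$
and $PP_{n\xi}=0$ unless $n\in K$. Therefore $\res z(\gamma)$ equals $\gamma$ over
$o$ and vanishes over the other zeros. Let $U_o$ be the component of $U$ containing
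$o$. Integrating the identity $z=j(\res z)+[d_\xi,s]z$ over $\ca O$, we obtain
$$\J_VI=\kappa_V+[d_\xi,S],\qquad
\kappa_V=c_V\int_{U_o}\tau,\qquad S(\gamma)=c_V\int_{\ca O}s(z(\gamma)).$$
The operator $S$ is tempered, and the scalar $\kappa_V$ does not depend on $M$. To
find it, take $M$ to be a point. Then $d_\xi=0$ and $\J_VI(P)=\J_V(1)=P$, so
$\kappa_V=1$. Together with \eqref{eq:ring}, this proves the theorem.\qed

\section{The localization isomorphism}\label{sec:loc}

From now on $M$ is compact.

\subsection{The main theorem}
On $M^\xi$ the differential $d_\xi$ reduces to $d$. Since $T$ is connected, the
cohomology of $\B_V(M^\xi)$ is
$$\F_V(M)=(\End(E)\otimes H(M^\xi))^K,$$
with the product induced by \eqref{eq:odot}. This is the cup product if the
contractions $\iota_k$ act trivially on $H(M^\xi)$. Fix a norm on each of the
finitely many spaces $H(M^\xi)$, and let $\wh\F(M)\subset\prod_V\F_V(M)$ be the
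algebra of polynomially bounded families. For connected $G$ it is the right side of
\eqref{eq:main}. Define
$$\Loc:\wh{\ca H}_G(M)\to\wh\F(M),\qquad
[\beta]\mapsto\big([\res\J_V(\beta)]\big)_V .$$

\begin{theorem}[Localization]\label{th:main}
Let $G$ be a compact Lie group and $M$ a compact $G$-manifold.
\begin{enumerate}
\item[(a)] The map $\Loc$ is a homomorphism of algebras. Each of its components
$H(\ca C_V(M))\to\F_V(M)$ is an isomorphism, and its kernel is the closure of $0$.
\item[(b)] If $M$ satisfies \eqref{eq:D}, then $\Loc$ is an isomorphism.
\item[(c)] If $M$ has a $G$-invariant orientation and $\Loc$ is bijective, then $M$
satisfies \eqref{eq:D}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
Pull-back to $M^\xi$ commutes with the $\iota_k$, so it preserves $\odot$. By Theorem
\ref{th:abel}, $\Loc$ is a homomorphism. Consider the chain maps
$$\ca C_V(M)\xrightarrow{\ \J_V\ }\B_V(M)\xrightarrow{\ \res\ }\B_V(M^\xi)
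\longrightarrow\F_V(M),$$
where the last is harmonic projection for the metric induced by an invariant metric
on $M$. They are homotopy equivalences, by Theorem \ref{th:abel}, Lemma
\ref{lem:ab} and Hodge theory respectively. For the first and third maps, the
inverses and homotopies are tempered. For the third this holds because there are
finitely many manifolds $M^\xi$. Under \eqref{eq:D} it holds for the second map as
well. We then obtain a homotopy equivalence between the complexes of tempered
families, which proves (b).

In general, a cocycle $\beta$ has $\Loc[\beta]=0$ if and only if every $\beta_V$ is
exact. In that case $\beta$ is the limit of its finite truncations, which are exact.
Conversely, the components of $\Loc$ are continuous maps to Hausdorff spaces, so
they vanish on limits of exact cocycles.
\end{proof}

\subsection{The Diophantine condition}
Part (c) is proved by constructing forms that are almost closed, vanish on $M^\xi$,
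and have integral $1$.

\begin{lemma}\label{lem:theta}
Suppose that $M$ has an invariant orientation, and let $x\in M$. There is a tempered
family $\theta_V\in\B_V(M)$ with $\int_M\theta_V=1_E$ and the following properties.
If $\xi\in\tf_x$, then $d_\xi\theta_V=0$. For those $V$ with $\xi\notin\tf_x$, the
form $\theta_V$ vanishes near $M^\xi$, and the family
$\dist(\xi,\tf_x)^{-1}d_\xi\theta_V$ is tempered.
\end{lemma}

\begin{proof}
The orbit $Y=T\cdot x$ is a torus. Let $\omega$ be its invariant volume form of total
mass $1$, and $\pi:U\to Y$ a $T$-invariant tubular neighborhood. The normal bundle is
oriented, so it has a $T$-equivariant Thom form with compact support in $U$
\cite{MQ}. Evaluating it at $\tpi\xi$ gives a $d_\xi$-closed form $\on{Th}(\xi)$ with
fiber integral $1$, depending polynomially on $\xi$. Put
$\theta=\pi^*\omega\wedge\on{Th}(\xi)$. Then $\int_M\theta=1$, and
$$d_\xi\theta=-\tpi\,\pi^*(\iota_\xi\omega)\wedge\on{Th}(\xi).$$
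The form $\iota_\xi\omega$ depends linearly on $\xi$ modulo $\tf_x$. If
$\xi\notin\tf_x$, then $\xi_M$ has no zero in $U$, because $\pi$ is equivariant. Let
$\theta_V$ be $1_E$ times the average of $\theta$ over $K/T$. Averaging preserves all
the stated properties, since $K$ fixes $\xi$ and the orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
By Theorem \ref{th:abel} we may replace $\wh{\ca C}_G(M)$ by $\wh\B(M)$. Suppose that
\eqref{eq:D} fails. As there are finitely many isotropy algebras, we can find
$x\in M$ and distinct representations $V_n$, with parameters $\xi_n$, such that
$$0<\epsilon_n:=\dist(\xi_n,\tf_x)\le\tfrac1n(1+|\xi_n|)^{-n}.$$
We consider only families supported on the $V_n$. Let $\theta_n=\theta_{V_n}$ be
given by Lemma \ref{lem:theta}.

The family $\epsilon_n^{-1}d_{\xi_n}\theta_n$ is a tempered cocycle which vanishes on
the sets $M^{\xi_n}$. Since $\Loc$ is injective, it equals $d_{\xi_n}\beta_n$ for a
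tempered family $\beta_n$. Thus
$$z_n=\epsilon_n^{-1}\theta_n-\beta_n$$
is a cocycle for each $n$, and the family $\res z_n=-\res\beta_n$ is tempered. Since
$\Loc$ is surjective, there is a tempered family of cocycles $z_n'$ with
$[\res z_n']=[\res z_n]$. By Lemma \ref{lem:ab}, each $z_n-z_n'$ is
$d_{\xi_n}$-exact, and so has integral zero. Hence
$$\epsilon_n^{-1}1_E=\int_M(\beta_n+z_n').$$
The right side is polynomially bounded in $|\xi_n|$ and the left side is not, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:alg}
Suppose that, up to a common real factor, the inner products of weights are algebraic
numbers. Then every compact $G$-manifold satisfies \eqref{eq:D}. In particular, this
is so for every invariant inner product if $\g$ is simple.
\end{proposition}

\begin{proof}
Each $\tf_x$ is the common kernel of finitely many weights $\mu$. If
$\xi\notin\tf_x$, then $\mu\cdot\xi\ne0$ for one of them, and
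$\dist(\xi,\tf_x)\ge|\mu\cdot\xi|/|\mu|$. Since $2\xi\in\Lambda^*$, a fixed non-zero
multiple of $\mu\cdot\xi$ is an algebraic integer in a fixed number field, of degree
$n$ say. Its conjugates are $O(|\xi|)$, and their product is a non-zero integer. Hence
$|\mu\cdot\xi|\ge c|\xi|^{1-n}$. For simple $\g$ the inner product is a multiple of the
Killing form, which is rational on weights.
\end{proof}

\subsection{A finite rank model}
When \eqref{eq:D} fails, $\wh{\ca H}_G(M)$ can still be computed by linear algebra,
using the minimal Hirsch-Brown model \cite{AP}. Choose an invariant metric. Let
$\mathsf i:H(M)\to\Om(M)$ be the inclusion of harmonic forms, $\mathsf p$ the harmonic
projection, and $\mathsf g$ the Hodge homotopy, so that
$1-\mathsf{ip}=[d,\mathsf g]$. Put $t=-\tpi\iota_\xi$ and
$$\partial_\xi=\sum_{l\ge0}\mathsf p\,t\,(-\mathsf g t)^l\,\mathsf i\ \in\ \End(H(M)).$$
The sum is finite, because $\mathsf gt$ lowers degrees by two.

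\begin{proposition}
For every compact $G$-manifold, $\wh{\ca H}_G(M)$ is isomorphic as a vector space to
the cohomology of the complex of polynomially bounded families in
$\prod_V(\End(E)\otimes H(M))^K$, with differential $(\partial_\xi)$.
\end{proposition}

\begin{proof}
The homological perturbation lemma \cite{Cr} gives a homotopy equivalence between
$(\Om(M)^T,d+t)$ and $(H(M),\partial_\xi)$. Its maps and homotopies are fixed finite
sums of compositions of $\mathsf i,\mathsf p,\mathsf g$ and $t$. They are therefore
$K$-equivariant and tempered. Now apply Theorem \ref{th:abel}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Integration formulas}
In this subsection $M$ has a $G$-invariant orientation, and \eqref{eq:D} is not
assumed. The abelian localization formula \cite{BV,AB}, in the form
\cite[Theorem 5.1]{AMW}, states that every $d_\xi$-cocycle $\gamma\in\Om(M)^T$
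satisfies
\begin{equation}\label{eq:BV}
\int_M\gamma=\sum_F\int_F\frac{\iota_F^*\gamma}{\Eul(\nu_F,\tpi\xi)}.
\end{equation}
Here $F$ runs over the components of $M^\xi$, which are orientable, and the
equivariant Euler form of the normal bundle $\nu_F$ is invertible. Let $\chi_V$ be the
character of $V$.

\begin{theorem}\label{th:int}
For any cocycles $\beta_1,\dots,\beta_n\in\wh{\ca C}_G(M)$,
$$\Big\la\int_M\beta_1\cdots\beta_n,\chi_V\Big\ra=\frac{\dim V}{\dim E}\sum_F\int_F
\frac{\on{tr}_E\,\iota_F^*\big(\J_V(\beta_1)\odot\cdots\odot\J_V(\beta_n)\big)}
{\Eul(\nu_F,\tpi\xi)}.$$
For $n=2$ one may replace $\odot$ by the wedge product.
\end{theorem}

\begin{proof}
Let $\beta=\beta_1\cdots\beta_n$. The integral $\int_M\beta_V$ is a $G$-basic element
of $A$, hence a scalar $b$. The left side equals $b\dim V$, while
$\int_M\J_V(\beta)=b\,1_E$. By \eqref{eq:ring}, $\J_V(\beta)$ is cohomologous to
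$\J_V(\beta_1)\odot\cdots\odot\J_V(\beta_n)$. Apply \eqref{eq:BV} to the trace of this
product.

For the last claim, $\gamma\odot\gamma'-\gamma\wedge\gamma'$ is a linear combination
of terms $\iota_J\gamma\wedge\iota_J\gamma'$, where $\iota_J$ is a non-empty product of
the $\iota_k$. Each such term lies in the image of some $\iota_k$, so its integral over
$M$ vanishes. We may therefore apply \eqref{eq:BV} to the trace of the wedge product
instead.
\end{proof}

For $n=1$ and $G$ as in \cite{AMW}, this is \eqref{eq:AMW}. For $n=2$ it removes the
hypothesis on supports from \cite[Lemma 5.4]{AMW}.

\begin{corollary}
\begin{enumerate}
\item[(a)] A distribution $u\in\ca E'(G)^G$ is the integral of a cocycle if and only if
$\la u,\chi_V\ra=0$ for all $V$ with $M^\xi=\emptyset$.
\item[(b)] The null space of the $\ca E'(G)^G$-valued pairing $\int_M\beta\beta'$ on
$\wh{\ca H}_G(M)$ is the kernel of $\Loc$. In particular, the pairing is non-degenerate
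under \eqref{eq:D}.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Necessity follows from Theorem \ref{th:int}. Conversely, let $u$ act on $V$ by the
polynomially bounded scalar $b_V$. Choose finitely many points representing all the
isotropy algebras. If $M^\xi\ne\emptyset$, one of these points $x$ has $\xi\in\tf_x$.
Put $\beta_V=b_VI(\theta_V)$, with $\theta_V$ from Lemma \ref{lem:theta} for this
point. Otherwise put $\beta_V=0$. This defines a tempered cocycle. Since $\J_VI$ is
homotopic to the identity, its integral is $u$.

(b) Consider the pairing
$\sum_F\int_F\on{tr}_E(a\wedge a')/\Eul(\nu_F,\tpi\xi)$ on $\End(E)\otimes H(M^\xi)$.
It is non-degenerate, by Poincar\'e duality and the invertibility of the Euler form. It
is $K$-invariant, so it remains non-degenerate on $\F_V(M)$. By Theorem
\ref{th:main}(a), every element of $\F_V(M)$ is the localization of a class with a
single non-zero Fourier component. The claim now follows from Theorem \ref{th:int}.
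\end{proof}

\subsection{Group valued moment maps}
Let $G$ be the product of a simply connected group and a torus. Let $(M,\omega,\Phi)$
be a compact Hamiltonian $G$-space with $G$-valued moment map \cite{AMM}, and
$\ca L\in\wh{\ca C}_G(M)$ its Liouville cocycle \cite[Section 6.2]{AMW}. On each
component $F$ of $M^{\lambda+\rho}$ the map $\Phi$ restricts to a map
$\Phi_F:F\to T$, and $(\Phi_F)^{\lambda+\rho}$ is constant. The proof of
\cite[Theorem 6.4]{AMW} shows that
$$\iota_F^*\J_\lambda(\ca L)=(\Phi_F)^{\lambda+\rho}e^{\iota_F^*\omega}.$$
Theorem \ref{th:int} with $n=2$ now gives the following formula. In \cite{AMW} it is
stated for quantizations of polynomial cocycles.

\begin{corollary}[Duistermaat-Heckman formula]
For every cocycle $\beta\in\wh{\ca C}_G(M)$,
$$\Big\la\int_M\beta\ca L,\chi_\lambda\Big\ra=\dim V_\lambda\sum_F(\Phi_F)^{\lambda+\rho}
\int_F\frac{\iota_F^*\big(\J_\lambda(\beta)\,e^{\omega}\big)}{\Eul(\nu_F,\tpi(\lambda+\rho))}.$$
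\end{corollary}

\subsection{Examples}

\begin{example}
Let a connected group $G$ act on $G^n$ by conjugation. For even $n$, these are the
spaces whose reductions are moduli spaces of flat connections. Remark \ref{rem:walls}
applies, and every zero set is $T^n$, with trivial $T$-action. Hence, for every inner
product, there is an isomorphism of algebras
$$\wh{\ca H}_G(G^n)\cong\ca E'(G)^G\otimes H(T^n).$$
\end{example}

\begin{example}\label{ex:su3}
Let $G=\SU(3)$ and $M=G/S$, where $S$ is the circle with Lie algebra $\R\rho$. The
maximal torus has no fixed points. The set $M^\xi$ is empty unless $\xi=k\rho$ with
$k\ge1$, and then it consists of two circles, each a $T$-orbit. A non-zero real
invariant $1$-form $\vartheta$ on such a circle has $\vartheta\odot\vartheta$ equal to
a non-zero constant. So $\wh{\ca H}_G(M)$ is the algebra of polynomially bounded
sequences in $\Cl(\R)\oplus\Cl(\R)$. It is not super-commutative, in contrast with the
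algebra $U(\R\rho)_\C$ obtained for coefficients in $U(\g)$ \cite{Ku}. The quantization
map of \cite{AM1} is an algebra homomorphism from a super-commutative algebra to
$\wh{\ca H}_G(M)$, so it is not surjective here.
\end{example}

\begin{example}
Let $G=\SU(2)\times\SU(2)$ act on $S^3=\SU(2)$ by left and right multiplication. Let
the inner product on the second factor be $c$ times that on the first, with $c$
irrational. The non-zero isotropy algebras in $\tf$ are the diagonal and the
antidiagonal. Up to a fixed scale, $\xi=(m,n/c)$ with integers $m,n\ge1$. All zero sets
are therefore empty, and \eqref{eq:D} says that $|cm-n|^{-1}$ is polynomially bounded.
By Theorem \ref{th:main},
$$\wh{\ca H}_G(S^3)\ne0\iff c\text{ is a Liouville number}.$$
\end{example}

\begin{thebibliography}{99}

\bibitem{AMM} A. Alekseev, A. Malkin and E. Meinrenken,
\emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

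\bibitem{AM1} A. Alekseev and E. Meinrenken,
\emph{The non-commutative Weil algebra}, Invent. Math. \textbf{139} (2000), 135--172;
arXiv:math/9903052.

\bibitem{AM2} A. Alekseev and E. Meinrenken,
\emph{Lie theory and the Chern-Weil homomorphism},
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 303--338; arXiv:math/0308135.

\bibitem{AMW} A. Alekseev, E. Meinrenken and C. Woodward,
\emph{Group-valued equivariant localization}, Invent. Math. \textbf{140} (2000),
327--350; arXiv:math/9905130.

\bibitem{AP} C. Allday and V. Puppe,
\emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem{AB} M. F. Atiyah and R. Bott,
\emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{BV} N. Berline and M. Vergne,
\emph{Z\'eros d'un champ de vecteurs et classes caract\'eristiques \'equivariantes},
Duke Math. J. \textbf{50} (1983), 539--549.

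\bibitem{Cr} M. Crainic,
\emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{FHT} D. Freed, M. Hopkins and C. Teleman,
\emph{Loop groups and twisted $K$-theory II}, J. Amer. Math. Soc. \textbf{26} (2013),
595--644.

\bibitem{GW} S. Greenfield and N. Wallach,
\emph{Global hypoellipticity and Liouville numbers},
Proc. Amer. Math. Soc. \textbf{31} (1972), 112--114.

\bibitem{Ko} B. Kostant,
\emph{A cubic Dirac operator and the emergence of Euler number multiplets of
representations for equal rank subgroups}, Duke Math. J. \textbf{100} (1999), 447--501.

\bibitem{Ku} S. Kumar,
\emph{Induction functor in non-commutative equivariant cohomology and Dirac cohomology},
arXiv:math/0305304.

\bibitem{KV} S. Kumar and M. Vergne,
\emph{Equivariant cohomology with generalized coefficients},
Ast\'erisque \textbf{215} (1993), 109--204.

\bibitem{MQ} V. Mathai and D. Quillen,
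\emph{Superconnections, Thom classes, and equivariant differential forms},
Topology \textbf{25} (1986), 85--110.

\bibitem{Wi} E. Witten,
\emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\bibitem{Ze} A. J. Zerouali,
\emph{Twisted moduli spaces and Duistermaat-Heckman measures}, arXiv:2007.00103.

\end{thebibliography}

\end{document}
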